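\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
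\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bX}{\overline{X}}

\title{Obstructions to degeneration for cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Every DG algebra $A$ over a field has a Hodge-to-de Rham spectral
sequence that starts from Hochschild homology and converges to
periodic cyclic homology. Kontsevich and Soibelman \cite{ks}
conjectured that in characteristic $0$, it degenerates whenever $A$
is smooth and proper, and Kaledin proved this in \cite[Theorem
5.4]{ka}. As in the work of Deligne and Illusie \cite{di}, the heart
of the matter is a theorem over a perfect field $k$ of characteristic
$p>0$. This is \cite[Theorem 5.1]{ka}. It says that the
\emph{conjugate} spectral sequence of an arbitrary DG algebra $A$
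degenerates if $A$ lifts to $W_2(k)$ and its reduced Hochschild
cohomology vanishes in all degrees $\geq 2p$. For smooth and proper
$A$, degeneration of one sequence is equivalent to degeneration of
the other.

Two variants for smooth and proper $A$ have been found since.
Mathew \cite{ma} replaced the bound on cohomology with the condition
$HH_i(A)=0$ for $|i|>p$. Devalapurkar \cite{de} enlarged this range
to $p^n$, at the price of a lifting to the ring spectrum $BP\langle
n-1\rangle$. Each of these results asks for vanishing in all degrees
beyond some bound, and thus limits the dimension of $A$.

\medskip

We show that no such bound is needed, and that nearly all of
Kaledin's vanishing conditions can be dropped. Our main results are
Theorems~\ref{main.thm} and~\ref{opt.thm}.
\begin{itemize}
\item If $A$ lifts to $W_2(k)$ or $HH^3(A)=0$, and if
$$
HH^{2p^n+1}(A)=0 \qquad\text{for all } n \geq 1,
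$$
then the conjugate spectral sequence of $A$ degenerates. If $A$ is
also smooth and proper, then so does the Hodge-to-de Rham spectral
sequence. Reduced cohomology can be used instead of the usual one.
\item No degree can be removed from this list. For every $p$ and
every $n \geq 0$, there is a DG algebra whose conjugate spectral
sequence does not degenerate, although its Hochschild cohomology
vanishes above degree $2p^n+1$ and in all the odd degrees below
it. For $n \geq 1$, this algebra lifts to $W(k)$.
\end{itemize}
Thus vanishing of Hochschild cohomology in a given set of odd degrees
forces conjugate degeneration if and only if this set contains $3$,
$2p+1$, $2p^2+1,\dots$. The algebras in the second statement are very
large, and we do not claim that the list stays minimal if one only
considers smooth and proper algebras.

Behind the first statement is a sequence of canonical classes
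$$
o_n(A) \in HH^{2p^n+1}(A), \qquad n \geq 0,
$$
each defined when the previous ones vanish. If $o_n(A)$ is defined,
then the length of every non-zero differential is divisible by $p^n$,
and the differential of length $p^n$ is, up to a sign, the cap
product with $o_n(A)$. For a smooth and proper Calabi--Yau algebra,
vanishing of all these classes is both necessary and sufficient for
Hodge-to-de Rham degeneration.

\medskip

Following \cite{ma} and \cite{ka2}, we read the conjugate spectral
sequence off the action of the B\"okstedt class $\sigma$ on
topological Hochschild homology. The new step is to bring in
topological Hochschild \emph{cohomology}. This is a ring, $\sigma$
acts on it by a derivation, and the problem reduces to asking how
many times one can integrate the unit. In characteristic $p$, the
integration can only fail at a step whose number is a power of $p$.

Several parts of the picture have precedents. The Leibniz rule
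expresses the fact that $\sigma$ is primitive for the coproduct
studied in \cite{ar}. Divisibility by $p$ for liftable algebras is a
non-commutative counterpart of the $\Z/p\Z$-grading on the de Rham
complex found by Drinfeld and Bhatt--Lurie \cite{bl}. The class $o_1$
is analogous to the class in $H^{p+1}(X,\Lambda^pT_X)$ computed by
Petrov \cite{pe}. For $p=2$, Lipshitz and Treumann \cite{lt} tested
degeneration on the inverse dualizing bimodule and applied this to
Calabi--Yau algebras; Proposition~\ref{cy.prop} uses their idea.

\medskip

Section~\ref{thh.sec} recalls what we need about topological
Hochschild homology. Section~\ref{obs.sec} constructs the derivation
and the classes $o_n$, and Section~\ref{dege.sec} deduces the
degeneration results. Section~\ref{opt.sec} constructs the examples.
It needs more homotopy theory than the rest, since the Hochschild
cohomology of these examples is modelled on a finite spectrum built
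from complex cobordism.

\section{Topological Hochschild homology.}\label{thh.sec}

\subsection{Bimodules.}

Throughout the paper, $k$ is a perfect field of characteristic $p>0$;
the case $p=2$ is allowed. We treat DG algebras over $k$ as ring
spectra. Tensor products and $\Hom$ are derived, and $\otimes$ with
no subscript is taken over the sphere spectrum $\Ss$. Put
$$
U = k \otimes k, \qquad H = THH(k) = k \otimes_U k.
$$
By B\"okstedt's theorem \cite{bo}, $\pi_\bullet H = k[\sigma]$ with
$\deg \sigma=2$. We choose $\sigma$ coming from $THH_2(\F_p)$.

Assume given a DG algebra $A$ over $k$. Then $D = A^o \otimes A$ is
a $U$-algebra, and $k \otimes_U D$ is the usual enveloping algebra
$A^e = A^o \otimes_k A$. By a bimodule we mean an $A^e$-module. For a
bimodule $M$, we have
$$
THH_j(A,M) = \pi_j(M \otimes_D A), \qquad
THH^j(A) = \pi_{-j}\Hom_D(A,A),
$$
and Hochschild homology and cohomology are given by the same
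formulas with $A^e$ in place of $D$. We omit $M$ when $M=A$.

Consider the bimodule $T = k \otimes_U A = A^e \otimes_D A$. The ring
$H$ acts on it, and $T \otimes_H k \cong A$. Since $k$ is the cone of
$\sigma$ on $H$, we get an exact triangle of bimodules
\begin{equation}\label{tri}
T[2] \xrightarrow{\ \sigma\ } T \xrightarrow{\ \rho\ } A
\xrightarrow{\ \beta\ } T[3].
\end{equation}
We have $M \otimes_D A \cong M \otimes_{A^e} T$ and $\Hom_D(A,A)
\cong \Hom_{A^e}(T,A)$. Therefore \eqref{tri} yields long exact
sequences
\begin{gather}
THH_{j-2}(A,M) \xrightarrow{\sigma} THH_j(A,M) \xrightarrow{\rho}
HH_j(A,M) \xrightarrow{\beta} THH_{j-3}(A,M),\label{ho.seq}\\
HH^j(A) \to THH^j(A) \xrightarrow{\partial} THH^{j-2}(A)
\xrightarrow{\delta} HH^{j+1}(A),\label{coho.seq}
\end{gather}
where $\partial$ and $\delta$ are given by precomposition with
$\sigma$ and $\beta$.

\subsection{The spectral sequence.}

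The sequence \eqref{ho.seq} is an exact couple. If we write
$N=THH_\bullet(A,M)$, then its spectral sequence is given by
\begin{equation}\label{sp}
E_r(A,M) = \beta^{-1}(\sigma^{r-1}N)/\rho(\Ker\sigma^{r-1}), \qquad
r \geq 1,
\end{equation}
with $d_r(m)=\rho(m')$ whenever $\beta(m)=\sigma^{r-1}m'$. We have
$E_1=HH_\bullet(A,M)$, and $d_r$ lowers the degree by $2r+1$. The
elements $m'$ that occur here are exactly those annihilated by
$\sigma^r$. Hence
\begin{equation}\label{crit}
d_r=0 \quad\Longleftrightarrow\quad
\Ker\sigma^r \subset \Ker\sigma^{r-1}+\sigma N.
\end{equation}
In particular, $d_1=\dots=d_r=0$ if and only if $\Ker\sigma^r \subset
\sigma N$.

\begin{prop}[Mathew]\label{ma.prop}
If $A$ is smooth and proper, then its Hodge-to-de Rham spectral
sequence degenerates if and only if $E_\bullet(A,A)$ does.
\end{prop}

\begin{proof}
By \cite[Proposition 3.4]{ma}, the former sequence degenerates if and
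only if the finitely generated graded $k[\sigma]$-module
$N=THH_\bullet(A)$ has no torsion. By \eqref{crit}, the latter
degenerates if and only if $\sigma$ is surjective on the torsion
submodule of $N$. This submodule is finite-dimensional and graded, so
the two conditions agree.
\end{proof}

The next statement is due to Kaledin for algebras \cite[Section
11]{ka2}; see also \cite{mao}. We recall the argument in the DG
setting. Its only role is to identify \eqref{sp} with the sequence
studied in \cite{ka}, and our results on Hodge-to-de Rham
degeneration do not depend on it.

\begin{prop}\label{conj.prop}
Up to a Frobenius twist and a shift of indices, the conjugate
spectral sequence of \cite{ka} is $E_\bullet(A,A)$ made
$2$-periodic. In other words, it is the spectral sequence of the
filtered spectrum
$$
THH(A) \otimes_H \tau_{\geq 2s}(H[\sigma^{-1}]), \qquad s \in \Z.
$$
\end{prop}

\begin{proof}
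Equip $A$ with the stupid filtration. Let $Q$ be the cyclic filtered
complex $[m] \mapsto (A^{\otimes_k pm})^{tC_p}$, with the $p$-th
rescaling of the induced filtration; this is $\pi_p^\flat
i_p^*A^\natural$ in \cite[Subsection 3.2]{ka}. Let $Q_{\geq j}$ and
$Q_{[j,j']}$ be the geometric realizations of its filtered
truncations. By \cite[Subsections 2.3 and 3.2]{ka}, the conjugate
spectral sequence is, up to a shift, that of the filtered spectrum
$(Q_{\geq 2s+1})_{hS^1}$. It depends only on the bounded truncations,
so completions play no role. For $A=k$, the spectra $Q_{\geq j}$ form
the Postnikov filtration of $t=k^{tC_p}$.

The filtered Tate diagonal (\cite[Chapter III]{ns}, \cite[Appendix
A]{ammn}) gives a map of cyclic filtered spectra $A^{\otimes m} \to
Q([m])$. Its source is connective with respect to filtered
truncations. We thus obtain an equivariant map $THH(A) \to Q_{\geq
0}$, linear over the corresponding ring map $H \to \tau_{\geq
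0}t$. This ring map is the Frobenius on $\pi_0$, and it sends
$\sigma$ to a generator of $\pi_2t$ \cite[Section IV.4]{ns}. By
multiplicativity, we get compatible equivariant maps
$$
THH(A) \otimes_H \tau_{[j,j']}t \to Q_{[j,j']}.
$$
For $j=j'$, the map is induced termwise by $v \mapsto v^{\otimes p}$,
and it is the identification of $Q_{[j,j]}$ with the Frobenius twist
of $HH(A)[j]$ given in \cite[Subsections 2.4, 3.2, 4.2]{ka}. So all
these maps are equivalences.

Multiplication by a generator of $\pi_1t$ gives compatible $H$-linear
maps $\tau_{\geq 2s}(H[\sigma^{-1}])[1] \to \tau_{\geq 2s+1}t$. The
circle operator sends $\pi_{2s+1}t$ onto $\pi_{2s+2}t$ by
\cite[Lemma 3.3]{ka}. Therefore the map $k[2s+1] \to
\tau_{[2s+1,2s+2]}t$ on graded quotients exhibits its target as the
equivariant $H$-module induced from its source. Now tensor with
$THH(A)$ over $H$ and project to homotopy orbits. By the projection
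formula, the result is an equivalence on graded quotients.
\end{proof}

From now on, we call \eqref{sp} the \emph{conjugate spectral
sequence} of $A$ with coefficients in $M$.

\section{Obstruction classes.}\label{obs.sec}

\subsection{The Leibniz rule.}

A class $x \in THH^j(A)$ is a $D$-linear map $A \to A[j]$. It induces
a map of bimodules
$$
\wt{x} = k \otimes_U x:T \to T[j],
$$
and the map $T \to A[j]$ adjoint to $x$ is $\rho\wt{x}$. Composition
turns $THH^\bullet(A)$ into a ring, and the maps $\id \otimes \wt{x}$
turn $THH_\bullet(A,M)$ into a module over it.

\begin{prop}\label{leib.prop}
We have $\wt{\partial x} = \wt{x}\sigma - \sigma\wt{x}$ in the
derived category of bimodules. Consequently, $\partial$ is a
derivation of $THH^\bullet(A)$, and
\begin{equation}\label{leib}
(\partial x)m = x(\sigma m) - \sigma(xm), \qquad m \in
THH_\bullet(A,M).
\end{equation}
\end{prop}

\begin{proof}
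Three copies of $k$ act on $\Hom_{A^e}(T,T)$. Let $k_0$ be the first
factor in $T = k \otimes_U A$, and let $k_1$ and $k_2$ act through
the factor $A$ in the source and in the target, respectively. Then
$\Hom_{A^e}(T,T)$ is a module over the ring
$$
k_0 \otimes_U k_1 \otimes_U k_2 \cong (k_0 \otimes_U k_1)
\otimes_{k_0} (k_0 \otimes_U k_2).
$$
Let $\sigma_{ab}$ be the image of $\sigma$ under the map that sends
the first and the second factor of $H = k \otimes_U k$ to $k_a$ and
$k_b$. The homotopy of our ring is $k[\sigma_{01},\sigma_{02}]$, so
that $\sigma_{21} = \lambda\sigma_{01}+\mu\sigma_{02}$ for some
$\lambda,\mu \in k$. Multiplying together the factors $k_0$ and $k_2$
shows that $\lambda=1$, and multiplying together $k_1$ and $k_2$
shows that $\lambda+\mu=0$. Thus
$\sigma_{21}=\sigma_{01}-\sigma_{02}$.

The functor $k \otimes_U -$ is $U$-linear, so the map $\Hom_D(A,A)
\to \Hom_{A^e}(T,T)$ is linear over $k_2 \otimes_U k_1$. Hence
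$x'=\sigma_{21}x$ satisfies $\wt{x'} =
\wt{x}\sigma-\sigma\wt{x}$. Since $\rho\sigma=0$, we get
$\rho\wt{x'}=\rho\wt{x}\sigma$, and this means that $x'=\partial
x$. This proves the first claim and \eqref{leib}. Finally, $x
\mapsto \wt{x}$ is an injective ring map that takes $\partial$ to a
commutator, so $\partial$ is a derivation.
\end{proof}

\subsection{Integrating the unit.}

The rest of the construction is elementary algebra.

\begin{lemma}\label{alg.le}
Assume given an associative unital $\F_p$-algebra $C$ with a
derivation $\partial$, and let $q=p^n$, $n \geq 0$.
\begin{enumerate}
\item If $1 \in \partial^qC$, then $1 \in \partial^{pq-1}C$.
\item Let $N$ be a $C$-module with an additive endomorphism $s$ such
that $s(xm)=(\partial x)m+xs(m)$. If $1 \in \partial^{q-1}C$, then
$$
\Ker s^r \subset \Ker s^{r-1}+sN
$$
for every $r \geq 1$ not divisible by $q$.
\end{enumerate}
\end{lemma}

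\begin{proof}
For (i), choose $e_0,\dots,e_n \in C$ with $\partial^{p^i}e_i=1$. All
higher derivatives of $e_i$ vanish, so the Leibniz rule gives
$$
\partial^{pq-1}\left(e_0^{p-1} \cdots e_n^{p-1}\right) =
\frac{(pq-1)!}{\prod_{i=0}^n\left((p^i)!\right)^{p-1}}.
$$
This multinomial coefficient is prime to $p$, because the sum $pq-1 =
\sum_i(p-1)p^i$ involves no carries in base $p$.

For (ii), write $r=lp^i$ with $l$ prime to $p$. Then $p^i \leq q-1$,
so there is an element $e$ with $\partial^{p^i}e=1$. Modulo $p$, the
coefficient $\binom{r}{j}$ vanishes for $0<j<p^i$ and equals $l$ for
$j=p^i$. Therefore for any $m \in \Ker s^r$, we have
$$
s^r(em) = \sum_j\binom{r}{j}(\partial^je)s^{r-j}(m) = l\,s^{r-p^i}(m).
$$
Applying $s^{p^i-1}$, we see that $m-l^{-1}s^{p^i}(em)$ lies in $\Ker
s^{r-1}$.
\end{proof}

\begin{defn}\label{o.def}
Let $q=p^n$. We say that the class $o_n(A)$ \emph{is defined} if
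there exists $x \in THH^{2q-2}(A)$ such that $\partial^{q-1}x=1$. In
this case, we set
$$
o_n(A) = \delta(x) = \rho\wt{x}\beta \in HH^{2q+1}(A).
$$
\end{defn}

The class $o_0(A)=\delta(1)$ is always defined. Recall that reduced
Hochschild cohomology fits into a long exact sequence
\begin{equation}\label{red}
H^{j-1}(A) \to \overline{HH}^j(A) \to HH^j(A) \to H^j(A).
\end{equation}

\begin{prop}\label{o.prop}
\begin{enumerate}
\item The class $o_n(A)$ does not depend on $x$. It vanishes if and
only if $o_{n+1}(A)$ is defined.
\item The class $o_n(A)$ lies in the image of
$\overline{HH}^{2q+1}(A)$.
\item If $A \cong \wt{A} \otimes_{W_2(k)} k$ for a DG algebra
$\wt{A}$ over $W_2(k)$, then $o_0(A)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C=THH^\bullet(A)$. Applying Lemma~\ref{alg.le}~(ii) to $N=C$,
$s=\partial$ and $r=1,\dots,q-1$, we obtain $\Ker\partial^{q-1}
\subset \partial C = \Ker\delta$. So $\delta(x)$ does not depend on
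$x$, and it vanishes if and only if $1 \in \partial^qC$. By
Lemma~\ref{alg.le}~(i), this is equivalent to $1 \in
\partial^{pq-1}C$. This proves (i).

For (ii), note that the map $HH^\bullet(A) \to H^\bullet(A)$ factors
through $THH^\bullet(A)$, where $o_n(A)$ vanishes by
\eqref{coho.seq}.

For (iii), let $U' = k \otimes_{W_2(k)} k$ and $H' = k \otimes_{U'}
k$. The functor $\wt{A} \otimes_{W_2(k)} -$ sends $U'$-modules to
modules over $A^o \otimes_{W_2(k)} A$, hence to $D$-modules. It is
$U$-linear, and it sends $k$ to $A$ compatibly with the action of
$k$. We thus have a unital $H$-linear map
$$
\Hom_k(H',k) \cong \Hom_{U'}(k,k) \to \Hom_D(A,A).
$$
The map $\pi_2H \to \pi_2H'$ is bijective, since it is identified
with the map $\operatorname{Tor}_1^{W(k)}(k,k) \to
\operatorname{Tor}_1^{W_2(k)}(k,k)$. The functional on $\pi_2H'$ that
takes the value $1$ on $\sigma$ then gives a class $e \in THH^2(A)$
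with $\partial e=1$.
\end{proof}

\section{Degeneration.}\label{dege.sec}

\subsection{Differentials.}

We start with a statement that describes the spectral sequence
whether it degenerates or not.

\begin{theorem}\label{diff.thm}
Assume given a DG algebra $A$ over $k$, a bimodule $M$, and an
integer $n \geq 0$ such that $o_i(A)=0$ for $i<n$. Let $q=p^n$. Then
in the conjugate spectral sequence with coefficients in $M$, we have
$d_r=0$ unless $q$ divides $r$. On $E_q=HH_\bullet(A,M)$, the
differential $d_q$ is, up to a sign, the cap product with $o_n(A)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{o.prop}~(i), there is a class $x$ with
$\partial^{q-1}x=1$. By \eqref{leib}, Lemma~\ref{alg.le}~(ii) applies
to $N=THH_\bullet(A,M)$ and $s=-\sigma$. Together with \eqref{crit},
this gives the first claim.

For the second one, take $m \in HH_\bullet(A,M)$. Since
$s(\beta(m))=0$, we have
$$
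s^{q-1}(x\beta(m)) = (\partial^{q-1}x)\beta(m) = \beta(m).
$$
Hence $d_q(m) = \pm\rho(x\beta(m))$. Up to a sign, this is the image
of $m$ under the map induced by $\rho\wt{x}\beta = o_n(A):A \to
A[2q+1]$.
\end{proof}

\subsection{Criteria.}

Here is the main degeneration result.

\begin{theorem}\label{main.thm}
Assume given a DG algebra $A$ over a perfect field $k$ of
characteristic $p>0$ such that
\begin{enumerate}
\item either $A$ lifts to a DG algebra over $W_2(k)$, or $HH^3(A)=0$,
and
\item for every $n \geq 1$, at least one of the groups
$HH^{2p^n+1}(A)$, $\overline{HH}^{2p^n+1}(A)$ is zero.
\end{enumerate}
Then the conjugate spectral sequence of $A$ with coefficients in any
bimodule degenerates at its first term. If $A$ is smooth and proper,
then the Hodge-to-de Rham spectral sequence degenerates as well, so
that $HP_\bullet(A) \cong HH_\bullet(A)((u))$.
\end{theorem}

\begin{proof}
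By Proposition~\ref{o.prop} and induction on $n$, all the classes
$o_n(A)$ are defined and vanish. To see that $d_r=0$, apply
Theorem~\ref{diff.thm} with $p^n>r$. The last claim follows from
Proposition~\ref{ma.prop}.
\end{proof}

This contains \cite[Theorem 5.1]{ka}, and therefore gives the
characteristic $0$ theorem by the reduction argument of
\cite[Subsection 5.2]{ka}. To see what is gained at a fixed prime,
assume that $A$ is liftable and Morita-equivalent to a smooth proper
variety of dimension $d$, so that $HH^j(A)=0$ for $j>2d$. Then (ii)
is automatic for $d \leq p$, and up to $d=p^2$, it concerns the
single group $HH^{2p+1}(A)$.

Theorem~\ref{diff.thm} also strengthens \cite[Theorem 1.2]{ma}, where
$HH_\bullet(A)$ is assumed to lie in degrees $[-p,p]$.

\begin{corr}
Assume that a smooth and proper DG algebra $A$ lifts to $W_2(k)$, and
that there are no integers $j$ and $l \geq 1$ for which both
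$HH_j(A)$ and $HH_{j-2pl-1}(A)$ are non-zero. Then its Hodge-to-de
Rham spectral sequence degenerates.
\end{corr}

\begin{proof}
We have $o_0(A)=0$, so only the differentials $d_{pl}$ can be
non-zero. They lower the degree by $2pl+1$, hence vanish. Now apply
Proposition~\ref{ma.prop}.
\end{proof}

For smooth algebras, the classes $o_n$ give an exact criterion. Let
$A^!=\Hom_{A^e}(A,A^e)$, and call $A$ \emph{Calabi--Yau} if $A^!$ is
isomorphic to a shift of $A$.

\begin{prop}\label{cy.prop}
For a smooth DG algebra $A$, the conjugate spectral sequence
degenerates for all bimodules if and only if $o_n(A)=0$ for all $n
\geq 0$. If $A$ is smooth, proper and Calabi--Yau, then this is also
equivalent to the degeneration of the Hodge-to-de Rham spectral
sequence.
\end{prop}

\begin{proof}
If all the classes vanish, use Theorem~\ref{diff.thm}. Otherwise, let
$o_n(A)$ be the first non-zero one. Since $A$ is smooth, we have $A^!
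\otimes_{A^e} - \cong \Hom_{A^e}(A,-)$, so that $HH_\bullet(A,A^!)
\cong HH^{-\bullet}(A)$. By Theorem~\ref{diff.thm}, $d_{p^n}(1)=\pm
o_n(A) \neq 0$. In the Calabi--Yau case, the spectral sequences for
$A^!$ and $A$ differ by a shift, and Proposition~\ref{ma.prop}
applies.
\end{proof}

\section{Optimality.}\label{opt.sec}

Fix $n \geq 0$ and let $q=p^n$. The goal of this section is the
following result.

\begin{theorem}\label{opt.thm}
There exists a DG algebra $A$ over $k$ with the following properties.
\begin{enumerate}
\item $HH^j(A)=0$ for $j>2q+1$ and for all odd $j \neq
2q+1$. Moreover, $\overline{HH}^j(A) \cong HH^j(A)$ for $j \geq 4$.
\item In the conjugate spectral sequence of $A$ with coefficients in
$A$, we have $d_q \neq 0$. In particular, $o_n(A) \neq 0$.
\item If $n \geq 1$, then $A$ lifts to a termwise-flat DG algebra
over $W(k)$.
\end{enumerate}
\end{theorem}

Thus none of the conditions in Theorem~\ref{main.thm} can be
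omitted. The case $n=1$ also shows that the bound $2p$ in
\cite[Theorem 5.1]{ka}, which Theorem~\ref{main.thm} raises to
$2p+1$, cannot be raised to $2p+2$.

The construction has three steps. We find a ring spectrum $R$ such
that $R$-linear functors commute with $\sigma^q$. We then enlarge an
$R$-linear category until the only Hochschild cohomology left is that
which comes from the cells of $R$. Finally, we pack the resulting
category into a single algebra.

\subsection{A ring spectrum.}

Let $v_n \in \pi_{2q-2}MU$ be the usual class, with $v_0=p$. Its mod
$p$ Hurewicz image is zero, and it is detected by the Milnor
operation $Q_n$ \cite[Section 3.1]{ra}. Attach a cell along $v_n$ to
the $(2q-2)$-skeleton of $MU$, and let
$$
X = MU^{(2q-2)} \cup_{v_n} e^{2q-1}, \qquad \bX = X/\Ss.
$$
Then $\bX$ has one cell of dimension $2q-1$, and its other cells have
even dimensions between $2$ and $2q-2$. The unit $\Ss \to \F_p$
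extends uniquely to a map $\iota:X \to \F_p$, and for $n \geq 1$, this
map factors through $\Z$. The projection $\pi:X[1] \to \Ss[2q]$ onto
the top cell is surjective on mod $p$ homology. Let
$$
\theta:X[1] \xrightarrow{\ \iota\ } \F_p[1] \to THH(\F_p)
$$
be the composition of $\iota$ with the map given by the circle action.

\begin{lemma}\label{theta.le}
We have $\theta=\lambda\sigma^q \circ \pi$ for some $\lambda \in
\F_p^*$.
\end{lemma}

\begin{proof}
All the cells of $X[1]$ except for the top one are odd, and
$THH(\F_p)$ has no odd homotopy groups. So $\theta$ factors through
$\pi$, and it suffices to show that $\theta \neq 0$. To say that
$Q_n$ detects $v_n$ means that $Q_n\iota \neq 0$. Since $Q_n$ is
primitive, $\iota$ sends the generator of $H_{2q-1}(X,\F_p)$ to an
indecomposable element in the dual Steenrod algebra. The linear
extension $\pi_\bullet(\F_p \otimes \F_p) \to THH_{\bullet+1}(\F_p)$
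of the circle operator annihilates decomposables. By B\"okstedt's
computation (\cite{bo}, \cite[Section 5]{ar}), it sends the generator
of degree $2q-1$ to a non-zero multiple of $\sigma^q$. Hence $\theta
\neq 0$.
\end{proof}

Let $R$ be the free $E_2$-ring on the pointed spectrum $\Ss \to
X$. Thus $E_2$-maps $R \to Z$ are the same thing as maps $X \to Z$
under $\Ss$. The ring $R$ is connective, its homotopy groups are
countable, and $\iota$ gives $E_2$-maps $R \to \F_p \to k$. For $n
\geq 1$, the composition factors through $W(k)$.

Below, a linear category is a presentable stable $\infty$-category,
and functors between such categories preserve colimits. An $R$-linear
category is a left module over the monoidal category $\Mod_R$. For a
compactly generated $R$-linear category $\C$, we put
$$
\C_k = \Mod_k \otimes_{\Mod_R} \C,
$$
and we let $F:\C \to \C_k$ be the induction functor. Its right
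adjoint is conservative and preserves colimits, so $F$ sends compact
generators to compact generators. We denote by $E(\C)$ the
endomorphism spectrum of $F$ regarded as a plain functor, with its
$R$-linear structure forgotten.

\begin{lemma}\label{sigma.le}
Assume given compactly generated $\F_p$-linear categories $\C$, $\D$
and an $R$-linear functor $G:\C \to \D$ that preserves compact
objects. Then $G_*:THH_\bullet(\C) \to THH_\bullet(\D)$ commutes with
$\sigma^q$.
\end{lemma}

\begin{proof}
Since $THH$ is symmetric monoidal, $THH(G)$ is linear over the ring
$THH(R)$. The map $\theta$ factors as $X[1] \to R[1] \to THH(R) \to
THH(\F_p)$. Therefore for any $c \in THH_\bullet(\C)$, we have
$G_*(\theta \cdot c) = \theta \cdot G_*(c)$. By
Lemma~\ref{theta.le}, the class $G_*(\sigma^qc)-\sigma^qG_*(c)$
vanishes after composition with $\pi$. But $THH(\D)$ is an
$\F_p$-module, and $\F_p \otimes \pi$ has a section. So the class
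itself vanishes.
\end{proof}

\begin{lemma}\label{cell.le}
If $E(\C) \cong k$, then $HH^j(\C_k) \cong H^{j-2}(\bX,k)$ for all $j
\neq 0$.
\end{lemma}

\begin{proof}
For a presentable stable monoidal category $\mathcal{M}$, monoidal
functors $\Mod_R \to \mathcal{M}$ correspond to $E_2$-maps $R \to
\End(1_{\mathcal{M}})$ \cite[Subsection 4.8.5]{ha}. So an $R$-linear
structure on $\C$ is a map $a_\C:X \to \End(\id_\C)$ under $\Ss$.

Apply the same principle to the monoidal category of endomorphisms of
an arrow $G:\C \to \D$, where $\C$ and $\D$ are $R$-linear. The
endomorphisms of its unit are $\End(\id_\C) \times_{\End(G)}
\End(\id_\D)$. Hence an $R$-linear structure on $G$ is a homotopy
under $\Ss$ between $Ga_\C$ and $a_\D G$, that is, a nullhomotopy of
their difference $\kappa_G:\bX \otimes G \to G$. This description is
natural in $\D$. Replacing $\D$ with $\Fun(\Delta^m,\D)$ for all $m$,
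we identify the category $\Fun_R(\C,\D)$ with the category of
functors $G$ equipped with a nullhomotopy of $\kappa_G$. In the
latter category, the endomorphism spectrum of an object is the fiber
of a map $\End(G) \to \Hom(\bX[1],\End(G))$.

Take $G=F$. The equivalence $\Fun_k(\C_k,\C_k) \cong \Fun_R(\C,\C_k)$
sends the identity functor to $F$. So the Hochschild cochain complex
of $\C_k$ is the fiber of a map $k \to \Hom(\bX[1],k)$. Since $\bX$
has only cells of positive dimension, the claim follows.
\end{proof}

\subsection{Gluing.}\label{glue.subs}

Assume given a compactly generated $R$-linear category $\C$, and a
full subcategory $\K$ of compact objects that generates $\C$ and is
closed under finite colimits. Then $\C$ is the stabilization of
$\operatorname{Ind}(\K)$, so that restriction to $\K$ is fully
faithful on functors from $\C$ to any linear category.

Every small $\infty$-category is a localization of a partially
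ordered set (\cite{bk}, \cite[Subsection 6.3.7]{ker}). This set is
obtained by subdividing simplices, and it can be taken countable if
the $\infty$-category is countable. Choose such a localization $V:P
\to \K$. Restriction of functors along $V$ is fully faithful. Since
$\K$ has a zero object, the nerve of $P$ is contractible.

Let $\B=\Fun(P^o,\Mod_R)$ be the category of presheaves on $P$, with
the Yoneda functor $h:P \to \B$. Let $\Phi:\B \to \C$ be the
$R$-linear functor with $\Phi h \cong V$. Define $\C'$ as the
$R$-linear category of triples $\langle b,c,f \rangle$ with $b \in
\B$, $c \in \C$ and $f:\Phi(b) \to c$. We have functors $i:\B \to
\C'$ and $j:\C \to \C'$ given by
$$
i(b) = \langle b,\Phi(b),\id \rangle, \qquad j(c) = \langle 0,c,0
\rangle.
$$
They are fully faithful, and their right adjoints are the projections
onto $b$ and $c$. Hence $i$ and $j$ preserve compact objects, their
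images generate $\C'$, and
\begin{equation}\label{homs}
\Hom(i(b),j(c))=0, \qquad \Hom(j(c),i(b)) \cong \Hom(c,\Phi(b)).
\end{equation}
Both adjunctions are $R$-linear, so the induced functors $i_k$, $j_k$
are also fully faithful. We thus have restriction maps from $E(\C')$
to $E(\B)$ and $E(\C)$.

\begin{lemma}\label{kill.le}
The image of the restriction map $\pi_\bullet E(\C') \to \pi_\bullet
E(\C)$ is $k \cdot \id$.
\end{lemma}

\begin{proof}
Take a homogeneous class $\xi \in \pi_\bullet E(\C')$, with
restrictions $\xi_\B$ and $\xi_\C$. Let $r:\C' \to \C$ be the
projection. The adjunction map $j\Phi = jri \to i$ becomes invertible
after we apply $r$. By naturality of $\xi$, the resulting isomorphism
$F\Phi \cong \Phi_kF$ identifies $\xi_\C\Phi$ with
$\Phi_k\xi_\B$. Restricting along $h$, we identify $\xi_\C V$ with
$\Phi_k(\xi_\B h)$.

Now, $Fh:P \to \B_k=\Fun(P^o,\Mod_k)$ is the $k$-linear Yoneda
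functor, and $\Hom(Fh(a),Fh(a'))=k$ for any $a \leq a'$. So
$\End(Fh)$ is the limit of the constant functor $k$ over the twisted
arrow category of $P$, that is, the cochain complex of the nerve of
$P$ (this is the computation of Gerstenhaber and Schack
\cite{gs}). The nerve is contractible. Therefore $\xi_\B h$ is a
scalar, and it is zero unless $\xi$ has degree $0$. Since $\Phi_k$ is
$k$-linear, $\xi_\C V$ is the same scalar, and by full faithfulness
of the restriction to $P$, so is $\xi_\C$. Conversely, every scalar
extends to $\C'$.
\end{proof}

\subsection{Matrices.}

Assume given a DG category $\A$ with objects $G_0,G_1,\dots$. Let
$M(\A)$ be the DG algebra whose homogeneous elements are the matrices
of morphisms between these objects that have only finitely many
non-zero entries in each row and in each column.

\begin{lemma}\label{mat.le}
For any such DG category $\A$ over $k$, we have $HH^\bullet(M(\A))
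\cong HH^\bullet(\A)$.
\end{lemma}

\begin{proof}
Write $A=M(\A)$, and let $e_a \in A$, $a \geq 0$, be the diagonal
idempotents. Finite matrices form an ideal $I=\bigoplus_a Ae_a =
\bigoplus_a e_aA$, and $I \otimes_A I \cong I$. So the quotient
$J=A/I$ satisfies $J \otimes_A J \cong J$, and by adjunction,
$$
\Hom_{A^e}(J,A) \cong \Hom_{A^e}(A,\Hom_{A^e}(J \otimes_k J,A)).
$$
If we resolve both copies of $J$ by $I \to A$, then the inner $\Hom$
becomes the total complex of
$$
A \to \prod_a e_aA \oplus \prod_b Ae_b \to \prod_{a,b}e_aAe_b.
$$
The two summands in the middle consist of row-finite and
column-finite matrices. Their intersection is $A$. Their sum is the
space of all matrices, since any matrix is the sum of a lower
triangular and an upper triangular one. So the total complex is
acyclic, and $\Hom_{A^e}(A,A) \cong \Hom_{A^e}(I,A)$.

Finally, resolve $I$ by the bar complex of $\A$, whose terms are sums
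of the bimodules $Ae_{a_0} \otimes_k e_{a_0}Ae_{a_1} \otimes_k \dots
\otimes_k e_{a_m}A$. This identifies $\Hom_{A^e}(I,A)$ with the
Hochschild cochain complex of $\A$.
\end{proof}

\subsection{The example.}

We can now put the three steps together.

\begin{proof}[Proof of Theorem~\ref{opt.thm}]
\emph{The initial category.} Mumford \cite{mu} constructed smooth
projective surfaces in characteristic $p$ with a regular $1$-form
that is not closed. Take such a surface over a finite field, and
regard it as a scheme $Y$ over $\F_p$. The
Hochschild--Kostant--Rosenberg spectral sequence degenerates for
smooth proper schemes of dimension at most $p$ \cite{av}. So the form
comes from a class in $HH_1(Y)$, and the Connes differential of this
class is non-zero. By Proposition~\ref{ma.prop}, the conjugate
spectral sequence of $Y$ does not degenerate. Since $HH_\bullet(Y)$
lies in degrees $[-2,2]$, the non-zero differential is $d_1$. By
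\eqref{crit}, there is a class $c \in THH_\bullet(Y)$ with
$$
\sigma c = 0, \qquad \rho(c) \neq 0.
$$
Let $\C^0$ be the derived category of quasicoherent sheaves on $Y$,
regarded as an $R$-linear category, and let $c'=F_*(c) \in
THH_\bullet(\C^0_k)$. By Lemma~\ref{sigma.le}, $\sigma^qc'=0$. The
pullback to $Y_k$ extends to a $k$-linear functor from $\C^0_k$ to
the derived category of $Y_k$. It sends $c'$ to the pullback of $c$,
whose image in $HH_\bullet(Y_k)$ is non-zero. Therefore
\begin{equation}\label{tors}
\sigma^qc'=0, \qquad c' \notin \sigma THH_\bullet(\C^0_k).
\end{equation}

\emph{The tower.} Choose a vector bundle $G_0$ that generates
$\C^0$. We construct by induction $R$-linear categories $\C^s$, $s
\geq 0$. Each comes with a countable set of compact generators $G_a$
that includes $G_0$, such that all the spectra $\Hom(G_a,G_b)$ have
countable homotopy groups, and
\begin{equation}\label{conn}
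\Hom(G_a,G_0)=0 \text{ for } a \neq 0, \quad
\Hom(G_a,G_b) \text{ is connective for } b \neq 0.
\end{equation}
Given $\C^s$, let $\K$ be the closure under finite colimits of
$G_0[2]$ and the objects $G_a$, $a \neq 0$. This category is
countable up to equivalence. Since $Y$ is a surface, $\End(G_0)[2]$
is connective, so $\Hom(G_a,K)$ is connective for all $a$ and all $K
\in \K$. Let $\C^{s+1}=(\C^s)'$ be the category of
Subsection~\ref{glue.subs}, formed with a countable $P$, and add the
objects $ih(b)$, $b \in P$, to the generators. By \eqref{homs}, the
required properties are preserved.

Let $\C^\infty$ be the colimit of the categories $\C^s$ along the
embeddings $j$. Then $\C^\infty_k$ is the colimit of the $\C^s_k$.
The transition functors are fully faithful and preserve compact
objects, so all the functors $\C^s_k \to \C^\infty_k$ are fully
faithful. Hence $E(\C^\infty) \cong \lim_s E(\C^s)$. By
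Lemma~\ref{kill.le}, the homotopy groups of this tower satisfy the
Mittag-Leffler condition, and $E(\C^\infty) \cong k$. By
Lemma~\ref{cell.le},
\begin{equation}\label{hh.x}
HH^j(\C^\infty_k) \cong H^{j-2}(\bX,k), \qquad j \neq 0.
\end{equation}

\emph{The algebra.} Number the generators from all the stages as
$G_0,G_1,\dots$. Let $\A$ be a DG category that models the full
subcategory of $\C^\infty_k$ on the objects $F(G_a)$. We have
$\Hom(F(G_a),F(G_b)) \cong \Hom(G_a,k \otimes_R G_b)$, and $k$ is a
connective $R$-module. So \eqref{conn} also holds in $\A$, and no
complex of morphisms in $\A$ has cohomology in degrees $>2$. For $a
\neq 0$, the complex of morphisms from $G_a$ to $G_0$ is
acyclic. Replace it by $0$; this gives a quasiequivalent DG
subcategory, which we again denote by $\A$. Let $A=M(\A)$.

The first claim of (i) follows from Lemma~\ref{mat.le}, \eqref{hh.x}
and the cell structure of $\bX$. The cohomology of $A$ is computed
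entrywise, so $H^j(A)=0$ for $j>2$, and \eqref{red} gives the second
claim.

Since $\A$ is triangular, the projection onto the corner $e_0Ae_0$ is
a map of DG algebras. Hence the derived category $\C^0_k$ of this
corner is a $k$-linear retract of the derived category of $A$, with
both functors preserving compact objects. It follows that
$THH_\bullet(\C^0_k)$ is a direct summand of the $k[\sigma]$-module
$THH_\bullet(A)$. By \eqref{tors} and \eqref{crit}, we have $d_r \neq
0$ for some $r \leq q$. But $o_i(A)=0$ for $i<n$ by (i), so
Theorem~\ref{diff.thm} shows that $r=q$ and $o_n(A) \neq 0$. This
proves (ii).

Finally, let $n \geq 1$. Then $R \to k$ factors through $W(k)$. Let
$\wt{\A}$ be a termwise-flat DG category over $W(k)$ that models the
same generators in $\Mod_{W(k)} \otimes_{\Mod_R} \C^\infty$, and make
it triangular as above. We may take $\A=\wt{\A}/p$. Then $M(\wt{\A})$
has no $p$-torsion, and $M(\wt{\A})/p \cong A$. This proves (iii).
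\end{proof}

\end{document}
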